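\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The minimax rate of regression\\ with a Brownian path covariate}
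\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the regression of a real outcome on a Brownian path when the Wiener--It\^o kernels of the regression function are H\"older. For the infinite chaos classes of \citet{BK}, the known result is an upper bound of order $\exp(-c\sqrt{\log n})$. We determine the minimax prediction risk up to constant factors. For kernels with a common smoothness $s$ and a common radius, it equals $\exp(-(1+o(1))\sqrt{s\log n\,\log\log n})$, and its exact order is the same for every $\mathbb L^p$ loss, $p\ge2$, under which uniformly consistent estimation is possible. A data-driven estimator attains this order without knowing the smoothness and without logarithmic loss. The noise only needs a finite variance.
\end{abstract}

\section{Introduction}

Regression on a curve is a basic problem of functional data analysis. If the regression function is only assumed to be H\"older for some metric on curves, the attainable accuracy is governed by small ball probabilities and is typically logarithmic in the sample size \citep{FV,Mas}. Faster rates become possible when the law of the curve is used. We consider the model
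\[
Y=m(W)+\varepsilon,
\]
where $W$ is a standard Brownian motion on $[0,1]$ and $\varepsilon$ is an independent centered noise. The smoothness of $m$ is measured through the kernels $f_\ell$ of its chaos expansion
\begin{equation}\label{eq:chaos}
m(W)=a+\sum_{\ell\ge1}\frac1{\ell!}I_\ell(f_\ell)(W).
\end{equation}

This point of view was introduced for Poisson covariates by \citet{CT}. For a bounded response they found that the logarithm of the quadratic risk of their estimator is of order $-\sqrt{\log n\log\log n}$. \citet{CKM} studied minimax estimation for finite Poisson expansions. The Brownian model is due to \citet{BK}. For finite expansions they obtained the minimax rate, and an adaptive estimator that loses a logarithmic factor. Their Theorem~1 treats infinite expansions with H\"older kernels and $\sum_\ell e^{2\gamma\ell}\|f_\ell\|^2/\ell!\le M^2$. It bounds the $\mathbb L^p$ risk of an estimator tuned with the true smoothness, provided that
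\[
2\gamma>\max\big(2s^*+\log(p-1),\log3\big)\quad\text{and}\quad\e|\varepsilon|^p<\infty,
\]
where $s^*$ bounds the smoothness. For a common smoothness the bound has the form $\exp(-c\sqrt{\log n})$. We know of no later improvement of this bound, and of no corresponding lower bound. Recent work on signatures \citep{HSSWZ} and on Lipschitz operators \citep{Liu} concerns other classes.

We determine the minimax risk over these classes up to constant factors. For $p=2$ the result covers every $\gamma>0$ and all the smoothness and radius sequences allowed in that theorem. For $p>2$ we obtain \emph{the same rate} whenever $2\gamma>\log(p-1)$, provided that the smoothness is bounded away from zero and the radii grow at most like $(\ell!)^\vartheta$ with $\vartheta<1/2$. We show that the thresholds $\log(p-1)$ and $1/2$ cannot be improved. The rate is attained adaptively.

Two difficulties arise because the chaos orders that matter grow with $n$. First, we need the exact dependence on $\ell$ of the size of H\"older balls on $[0,1]^\ell$. The upper estimate comes from a dimension-free Poincar\'e inequality for the $\ell^1$ norm of the gradient. The lower estimate comes from a regularized Gaussian field. Random functions were used for related Lipschitz lower bounds by \citet{BizK} and \citet{Liu}, and the latter also corrects a Gaussian trigonometric field and counts weighted multi-indices as we do. Second, hypercontractivity loses a factor $(p-1)^{\ell/2}$. We avoid this loss by forcing the estimation error to have small contractions. That contractions govern the moments of a chaos of fixed order is known from \citet{NP} and \citet{Lat}. Here we need an inequality that is uniform in the order.

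Section~\ref{sec:2} sets up the problem and Section~\ref{sec:3} builds the estimator. The results are stated in Section~\ref{sec:4} and proved in Section~\ref{sec:5}.

\section{Statistical framework}\label{sec:2}

\subsection{Model}

Let $\Delta_\ell=[0,1]^\ell$. We write $\bH_\ell$ for the space of symmetric functions in $L^2(\Delta_\ell)$, with $\bH_0=\R$, and $\Sym$ for symmetrization. The $L^2$ norm of a function is $\|\cdot\|$, the $\mathbb L^p$ norm of a random variable is $\|\cdot\|_p$, the Euclidean norm is $|\cdot|$, and $[\cdot]$ is the integer part. With $\bar I_\ell=I_\ell/\sqrt{\ell!}$ and $\theta_\ell=f_\ell/\sqrt{\ell!}\in\bH_\ell$, expansion \eqref{eq:chaos} reads $m(W)=a+\sum_\ell\bar I_\ell(\theta_\ell)(W)$. The following classes are those of \citet{BK}.

\begin{definition}
Let $s,\Lambda>0$ and $\mu=\lceil s\rceil-1$. The ball $\cH_\ell(s,\Lambda)$ consists of the symmetric $f\in C^\mu(\Delta_\ell)$ such that
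\[
\sum_{|\alpha|=\mu}|\partial^\alpha f(x)-\partial^\alpha f(y)|\le\Lambda|x-y|^{s-\mu},\qquad x,y\in\Delta_\ell .
\]
\end{definition}

\begin{definition}
For $\gamma,M>0$, let $\cE(\gamma,M)$ be the set of mappings \eqref{eq:chaos} with $a\in\R$ and $\sum_\ell e^{2\gamma\ell}\|\theta_\ell\|^2\le M^2$. For positive sequences $s=(s_\ell)$ and $\Lambda=(\Lambda_\ell)$, the class $\kA=\kA(s,\Lambda,\gamma,M)$ consists of the $m\in\cE(\gamma,M)$ with $f_\ell\in\cH_\ell(s_\ell,\Lambda_\ell)$ for all $\ell$. The finite chaos class $\kM(s,\Lambda,L,M_0)$ is defined by $f_\ell\in\cH_\ell(s_\ell,\Lambda_\ell)$ and $\|\theta_\ell\|\le M_0$ for $\ell\le L$, and $f_\ell=0$ for $\ell>L$.
\end{definition}

As in Theorem~1 of \citet{BK}, we assume throughout that
\begin{equation}\tag{A}\label{A}
s_\ell\le s^*<\infty\quad\text{and}\quad\Lambda_\ell\ge\Lambda_*>0\qquad\text{for all }\ell.
\end{equation}
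For $p>2$ we also use the condition
\begin{equation}\tag{B}\label{B}
s_\ell\ge s_*>0\quad\text{and}\quad\Lambda_\ell\le\Lambda^*(\ell!)^\vartheta\qquad\text{for all }\ell,\text{ with }\vartheta<1/2.
\end{equation}
No monotonicity is required, and \eqref{B} allows radii of any exponential growth.

\subsection{Minimax and adaptive framework}

We observe $n$ independent copies $(Y_i,W_i)$ of $(Y,W)$, independent of $(Y,W)$. For $p\ge2$ put
\[
R_p(\tilde m,m)=\|\tilde m(W)-m(W)\|_p,\qquad R_p(\tilde m,\kA)=\sup_{m\in\kA}R_p(\tilde m,m).
\]
Fix $\sigma>0$. All upper bounds hold for every centered noise with $\e\varepsilon^2\le\sigma^2$. The minimax risk $\Phi_n(\kA,p)=\inf_{\tilde m}R_p(\tilde m,\kA)$ refers to $N(0,\sigma^2)$ noise. Our estimator uses $p,\sigma,\gamma,M$ and $s^*$, but not the sequences $s$ and $\Lambda$.

Unless stated otherwise, the positive constants $c,C,n_0$ depend only on $p,\sigma,\gamma,M,s^*,\Lambda_*$, and on $s_*,\Lambda^*,\vartheta$ when \eqref{B} is used. The symbol $\asymp$ means that the ratio lies between two such constants.

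\section{Estimator construction}\label{sec:3}

\subsection{Classical properties of the chaos}

We use three facts, all found in \citet{Jan}. The maps $\bar I_\ell$ are isometries from $\bH_\ell$ onto mutually orthogonal subspaces of $\mathbb L^2$. Nelson's inequality states that, for $p\ge2$ and $g_\ell\in\bH_\ell$,
\begin{equation}\label{eq:nelson}
\Big\|\sum_\ell\bar I_\ell(g_\ell)\Big\|_p^2\le\sum_\ell(p-1)^\ell\|g_\ell\|^2 .
\end{equation}
Finally, for $g_v\in\bH_{\ell_v}$, the diagram formula is
\begin{equation}\label{eq:diagram}
\e\prod_{v=1}^q\bar I_{\ell_v}(g_v)=\sum_{(k_{uv})}\ \prod_{v=1}^q\Big(\frac{\ell_v!}{\prod_{u}k_{uv}!}\Big)^{1/2}\int\prod_{v=1}^qg_v\big((x_{uv})_{u\ne v}\big)\prod_{u<v}\D x_{uv}.
\end{equation}
The sum runs over symmetric arrays of nonnegative integers with zero diagonal and $\sum_uk_{uv}=\ell_v$, and $x_{uv}=x_{vu}\in\Delta_{k_{uv}}$. We write $g\otimes_kg'$ for the contraction obtained by identifying $k$ variables of $g$ and $g'$ and integrating them.

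\subsection{A family of linear measurements}

Let $d_0=\lceil s^*\rceil$. Let $V_j$ be the space of functions on $[0,1]$ that are polynomials of degree less than $d_0$ on each dyadic interval of length $2^{-j}$. Fix an orthonormal basis $(e_k)_{k\ge1}$ of $L^2[0,1]$ whose first $d_02^j$ elements span $V_j$ for each $j\ge0$, and put $\lambda(k)=\min\{j\ge0:k\le d_02^j\}$. At order $\ell$, let $\Pi_J$ be the orthogonal projection onto the span of the $e_{k_1}\otimes\dots\otimes e_{k_\ell}$ with
\begin{equation}\label{eq:index}
\sum_i(\lambda(k_i)-J)_+\le\ell .
\end{equation}
It commutes with $\Sym$, and its range increases with $J$.

Set $Q=1$ if $p=2$. If $p>2$, let $q$ be the smallest even integer with $q\ge p$ and set $Q=16q^{q^2}$. For $0\le j\le\ell/2$, let $\cG_{\ell,j}$ be the set of functions $\Sym B$ such that
\[
B=\sum_{i\le(2Q)^{2\ell}}u_i\otimes v_i,\quad u_i\in\bH_j,\quad v_i\in\bH_{\ell-j},\quad\|B\|\le2^\ell,\quad\|\Sym B\|\le1 .
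\]
In particular $\cG_{\ell,0}$ is the unit ball of $\bH_\ell$. We measure the error at order $\ell$ in the norm
\[
\tn g=\max_{0\le j\le\ell/2}Q^j\sup_{u\in\cG_{\ell,j}}\langle g,u\rangle\ \ge\ \|g\| .
\]
By Lemma~\ref{lem:net} below there is $A=A(Q,s^*)\ge1$ such that, for $2^J\ge\ell$, the set $\Pi_J\cG_{\ell,j}$ contains a $(Q^{-\ell}/2)$-net $\cT_{\ell,J,j}$ with
\begin{equation}\label{eq:net}
8\log|\cT_{\ell,J,j}|\le A^\ell(2^J/\ell)^{\ell-j}.
\end{equation}
Put $\varrho=(e^{2\gamma}+3)/(e^{2\gamma}-1)$, $v_\ell^2=2(M^2+\sigma^2)\varrho^\ell$ and
\[
b=b_\ell(J,j)=\big\lceil A^\ell(2^J/\ell)^{\ell-j}+8\log^2n\big\rceil,\qquad\pen_\ell(J,j)=5v_\ell\sqrt{b/n}.
\]
For $u\in\cT_{\ell,J,j}$ consider the independent variables
\[
X_i(u)=(Y_{2i}-Y_{2i-1})\,\bar I_\ell(u)(W_{2i}),\qquad i\le[n/2],
\]
whose mean is $\langle\theta_\ell,u\rangle$. Taking differences removes the unbounded constant $a$. Form $b$ disjoint blocks of $[[n/2]/b]$ of these variables, and let $\hat\mu_{\ell,J,j}(u)$ be a median of the block means. If $b>n/2$, set $\hat\mu_{\ell,J,j}(u)=0$.

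\subsection{Selection procedure}

Let $L_n=[(\log n)^{2/3}]$. For $\ell\le L_n$, the index $J$ ranges over the integers with $\ell\le2^J\le n\ell$. Define
\[
\rho_{\ell,j}(g)=\min\Big\{\|g\|,\ \min_J\big(\|g-\Pi_Jg\|+\pen_\ell(J,j)\big)\Big\},\qquad
\cO_\ell(g)=\max_{0\le j\le\ell/2}Q^j\rho_{\ell,j}(g).
\]
Let $\hat\theta_\ell$ minimize $\cO_\ell(g)$ among the $g\in\bH_\ell$ that satisfy $\|g\|\le M$ and
\begin{equation}\label{eq:slabs}
|\langle g,u\rangle-\hat\mu_{\ell,J,j}(u)|\le\pen_\ell(J,j)\qquad\text{for all }J,\ j\text{ and }u\in\cT_{\ell,J,j}.
\end{equation}
Set $\hat\theta_\ell=0$ if there is no such $g$. Projecting $g$ with the largest $J$ preserves the constraints and does not increase $\cO_\ell$. The minimization therefore takes place in a finite-dimensional compact set, and a measurable minimizer exists. Let $\hat a$ be a median of the means of $\lceil p\rceil+1$ disjoint blocks of the $Y_i$, of equal and maximal size. The estimator is
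\[
\hat m=\hat a+\sum_{\ell\le L_n}\bar I_\ell(\hat\theta_\ell).
\]

\begin{remark}
Intersecting median-of-means slabs is an idea of \citet{LM}, and the comparison of resolutions is in the spirit of \citet{GL}. The constraints with $j\ge1$ serve the case $p>2$. They involve fewer parameters than those with $j=0$, so they control the error at a finer resolution. We make no claim of computational efficiency.
\end{remark}

\section{Main results}\label{sec:4}

\subsection{Results for the infinite chaos model}

Put $\nu(s)=s/2$ for $s\le1$ and $\nu(s)=\lceil s\rceil-1$ for $s>1$. Define
\[
r_{n,\ell}=\frac{\Lambda_\ell^{\ell/(2s_\ell+\ell)}\,n^{-s_\ell/(2s_\ell+\ell)}}{\ell^{\nu(s_\ell)}\sqrt{\ell!}},\qquad
x_{n,\ell}=\min\{r_{n,\ell},Me^{-\gamma\ell}\},\qquad
\phi_n=\Big(\sum_{\ell\ge1}x_{n,\ell}^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $\gamma,M>0$, assume \eqref{A}, and let $n\ge n_0$.
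\begin{enumerate}
\item[(i)] For every $p\ge2$, $\Phi_n(\kA,p)\ge c\,\phi_n$.
\item[(ii)] Suppose that $p=2$, or that $p>2$, $2\gamma>\log(p-1)$ and \eqref{B} holds. Then $R_p(\hat m,\kA)\le C\phi_n$.
\end{enumerate}
In the cases covered by (ii), $\Phi_n(\kA,p)\asymp\phi_n$ and $\hat m$ is adaptive to $s$ and $\Lambda$.
\end{theorem}

For a common smoothness the rate has a closed form.

\begin{corollary}\label{cor}
Let $s_\ell=s>0$ and $\Lambda_*\le\Lambda_\ell\le\Lambda^*$ for all $\ell$. Let $p\ge2$ and $2\gamma>\log(p-1)$. If $t_n>1$ solves $t_n^2\log t_n=2s\log n$, then
\[
\Phi_n(\kA,p)\asymp\frac{t_n^{\,s-\nu(s)}}{(\log t_n)^{1/4}}\Big(\frac{\sqrt e}{t_n}\Big)^{t_n}.
\]
In particular $\log\Phi_n(\kA,p)\sim-\sqrt{s\log n\,\log\log n}$.
\end{corollary}

Thus the bound $\exp(-c\sqrt{\log n})$ is not optimal for any $c$. The jumps of $\nu$ at the integers come from the sum over $\alpha$ in the definition of $\cH_\ell$. The next result shows that the two thresholds in Theorem~\ref{thm:main}(ii) are sharp.

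\begin{theorem}\label{thm:sharp}
Let $p>2$ and $\gamma,M>0$.
\begin{enumerate}
\item[(i)] For all $s$, $\Lambda$ and $n$, we have $\Phi_n(\kA,p)=\infty$ if $2\gamma<\log(p-1)$, and $\Phi_n(\kA,p)\ge M/2$ if $2\gamma=\log(p-1)$.
\item[(ii)] There is a sequence $1\le\Lambda_\ell\le\sqrt{\ell!}$ such that, with $s_\ell\equiv1$, we have $\limsup_n\Phi_n(\kA,p)/\phi_n=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:general}
If $p>2$ and $2\gamma>\log(p-1)$ but \eqref{B} fails, we do not determine the exact order. In that case the procedure run with $Q=1$ has risk at most $C(\sum_\ell(p-1)^\ell x_{n,\ell}^2)^{1/2}$ over $\kA$. This is proved at the end of Section~\ref{sec:oracleproof}.
\end{remark}

\subsection{Oracle inequality and finite chaos model}

The upper bounds follow from an inequality that needs no smoothness.

\begin{theorem}\label{thm:oracle}
For $p\ge2$, $n\ge n_0$ and every $m\in\cE(\gamma,M)$,
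\[
R_p(\hat m,m)\le C\Big(\sum_{\ell\le L_n}\cO_\ell(\theta_\ell)^2\Big)^{1/2}+\Big(\sum_{\ell>L_n}(p-1)^\ell\|\theta_\ell\|^2\Big)^{1/2}+\frac C{\sqrt n}.
\]
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $p\ge2$, $s\in(0,s^*]^L$ and $\Lambda\in(0,\infty)^L$. Run the procedure with any $\gamma,M>0$ such that $M_0^2\sum_{\ell\le L}e^{2\gamma\ell}\le M^2$. Then
\[
R_p\big(\hat m,\kM(s,\Lambda,L,M_0)\big)=O\Big(\max_{\ell\le L}n^{-s_\ell/(2s_\ell+\ell)}\Big).
\]
\end{theorem}

This is the minimax order found in Theorem~2 of \citet{BK}. Compared with their adaptive Theorem~4, the logarithmic factor is removed, no lower bound on the smoothness has to be known, and two moments of the noise replace all moments.

\section{Proofs}\label{sec:5}

We first state five lemmas, which are proved at the end of the section. The first is used only to prove the second. For a function on $\Delta_k$, let $E_i$ denote integration in the $i$th variable and let $D_i=I-E_i$.

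\begin{lemma}\label{lem:poincare}
Let $\mu\ge1$. There is $C_\mu$ such that, for all $k$ and all $g\in C^\mu(\Delta_k)$,
\[
\Big\|\sum_{S\subset\{1,\dots,k\},\,|S|=\mu}\ \Big(\prod_{i\in S}D_i\Big)g\Big\|\le C_\mu\sup_x\sum_{|\alpha|=\mu}|\partial^\alpha g(x)| .
\]
\end{lemma}

\begin{lemma}\label{lem:bias}
If $s\le s^*$, $f\in\cH_\ell(s,\Lambda)$ and $J\ge0$, then $\|f-\Pi_Jf\|\le C\Lambda\ell^{-\nu(s)}2^{-Js}$, where $C$ depends only on $s^*$.
\end{lemma}

\begin{lemma}\label{lem:packing}
There are $C_0,C_1$, depending only on $s^*$, with the following property. For $\ell\ge1$, $s\le s^*$ and every integer $N\ge C_0\ell^3$, there is a finite set $\cF\subset\cH_\ell(s,C_1\ell^{\nu(s)}N^s)$ of functions with norms at most $3$ and mutual distances at least $1/4$, such that $\log|\cF|\ge N^\ell/(32\,\ell!)\ge2$.
\end{lemma}

\begin{lemma}\label{lem:net}
Nets satisfying \eqref{eq:net} exist for some $A=A(Q,s^*)\ge1$.
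\end{lemma}

\begin{lemma}\label{lem:moment}
For $p\ge2$ and every finite family $g_\ell\in\bH_\ell$, $\ell\ge1$,
\[
\Big\|\sum_\ell\bar I_\ell(g_\ell)\Big\|_p\le C_p\Big(\sum_\ell\tn{g_\ell}^2\Big)^{1/2},
\]
where $C_p$ depends only on $p$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

We drop the index $n$ from $r_{n,\ell}$ and $x_{n,\ell}$. Put $N_\ell=(n\Lambda_\ell^2)^{1/(2s_\ell+\ell)}$. Then
\begin{equation}\label{eq:r}
r_\ell=\frac{\Lambda_\ell N_\ell^{-s_\ell}}{\ell^{\nu(s_\ell)}\sqrt{\ell!}},\qquad nr_\ell^2=\frac{N_\ell^\ell}{\ell^{2\nu(s_\ell)}\,\ell!}.
\end{equation}
By \eqref{A}, for $n\ge n_0$ and $\ell\le L_n$,
\begin{equation}\label{eq:N}
\log N_\ell\ge c\,\frac{\log n}\ell\ge c(\log n)^{1/3}.
\end{equation}
Hence $N_\ell$ exceeds any fixed polynomial in $\ell$ for large $n$. Keeping only the term $\ell=\lceil(\log n/\log\log n)^{1/2}\rceil$ in $\phi_n$ gives
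\begin{equation}\label{eq:phi}
\phi_n\ge\exp\big(-C\sqrt{\log n\log\log n}\big).
\end{equation}

\paragraph{Lower bound.} It suffices to treat $p=2$. Let $L\ge1$ be the smallest integer with $\sum_{\ell>L}M^2e^{-2\gamma\ell}\le\phi_n^2/2$. By \eqref{eq:phi}, $L\le L_n$ for large $n$. The definition of $L$ gives
\[
\sum_{\ell\le L}x_\ell^2\ge\phi_n^2/2,\qquad\sum_{\ell\le L}e^{2\gamma\ell}x_\ell^2\le e^{2\gamma L}\phi_n^2\le\frac{2M^2}{1-e^{-2\gamma}}.
\]
For $\ell\le L$, take $\cF_\ell$ from Lemma~\ref{lem:packing} with $s=s_\ell$ and $N=\lceil N_\ell\rceil$, which \eqref{eq:N} allows. Draw $\varphi_\ell$ uniformly and independently from $\cF_\ell$. Put $\theta_\ell=\kappa x_\ell\varphi_\ell$ for $\ell\le L$, and set $a$ and all other kernels to zero. By \eqref{eq:r}, the H\"older constant of $f_\ell$ is at most $\kappa C_12^{s^*}\Lambda_\ell$. So $m\in\kA$ if the constant $\kappa>0$ is small enough.

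Fix $\ell$ and condition on the other kernels. By the isometry and \eqref{eq:r}, the Kullback divergence between two laws of the sample is at most
\[
18\kappa^2nx_\ell^2/\sigma^2\le18\kappa^2N_\ell^\ell/(\sigma^2\ell!)\le\tfrac14\log|\cF_\ell|
\]
for small $\kappa$. By Fano's inequality \citep[Chapter~2]{Tsy}, every rule for identifying $\varphi_\ell$ errs with average probability at least $1-\frac14-\log2/\log|\cF_\ell|\ge\frac13$. Any estimator of $\theta_\ell$ therefore has average squared error at least $(\kappa x_\ell/8)^2/3$. Apply this to the chaos components of an arbitrary estimator of $m$ and sum over $\ell\le L$. This proves (i).

\paragraph{Study of the oracle term.} We claim that for $m\in\kA$, $n\ge n_0$, $\ell\le L_n$ and $j\le\ell/2$,
\begin{equation}\label{eq:rho}
\rho_{\ell,j}(\theta_\ell)\le Cr_\ell\exp\Big(-c\,s_\ell\,j\,\frac{\log n}{\ell^2}\Big).
\end{equation}
There is a constant $A_1\ge1$ such that $n\pen_\ell^2(J,j)\le A_1^\ell\{(2^J/\ell)^{\ell-j}+\log^2n\}$. Put $z=N_\ell/(4^{s^*}A_1\ell)$. Since $\ell!\le\ell^\ell$ and $\ell^{2s^*}\le4^{s^*\ell}$, \eqref{eq:r} gives $(A_1z)^\ell\le nr_\ell^2$. By \eqref{eq:N}, $\log z\ge c\log n/\ell$, so that $z\ge2$ and $z^{\ell/2}\ge\log^2n$. Choose $J$ with
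\[
\tfrac12z^{1+j/(2\ell)}<2^J/\ell\le z^{1+j/(2\ell)}.
\]
Then $2^J\ge\ell$ and $(2^J/\ell)^{\ell-j}\le z^{\ell-j/2}$. With Lemma~\ref{lem:bias} we get
\[
\pen_\ell^2(J,j)\le2r_\ell^2z^{-j/2},\qquad\|\theta_\ell-\Pi_J\theta_\ell\|\le Cr_\ell(N_\ell/2^J)^{s_\ell}\le Cr_\ell z^{-s_\ell j/(2\ell)}.
\]
If $2^J\le n\ell$, this proves \eqref{eq:rho}. If $2^J>n\ell$, then $\rho_{\ell,j}(\theta_\ell)\le M\le\pen_\ell(J,j)$, and \eqref{eq:rho} follows as well.

\paragraph{Upper bound.} The second term in Theorem~\ref{thm:oracle} is at most $M\{(p-1)e^{-2\gamma}\}^{L_n/2}$. By \eqref{eq:phi}, this term and $n^{-1/2}$ are $o(\phi_n)$.

If $Q=1$, then \eqref{eq:rho} and $\rho_{\ell,j}(\theta_\ell)\le\|\theta_\ell\|\le Me^{-\gamma\ell}$ give $\cO_\ell(\theta_\ell)\le Cx_\ell$. This settles the case $p=2$.

Let $p>2$ and assume \eqref{B}. Then $r_\ell\le\Lambda^*(\ell!)^{\vartheta-1/2}\le CMe^{-\gamma\ell}$, so $r_\ell\le Cx_\ell$. Let $\delta>0$ satisfy $cs_*/\delta^2=\log Q$, with $c$ from \eqref{eq:rho}. For $\ell\le\delta\sqrt{\log n}$ we obtain $\cO_\ell(\theta_\ell)\le Cr_\ell\le Cx_\ell$. The remaining orders contribute
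\[
\sum_{\delta\sqrt{\log n}<\ell\le L_n}\cO_\ell(\theta_\ell)^2\le C\sum_{\ell>\delta\sqrt{\log n}}Q^\ell(\ell!)^{2\vartheta-1}\le\exp\big(-c\sqrt{\log n}\,\log\log n\big),
\]
which is $o(\phi_n^2)$ by \eqref{eq:phi}. This proves (ii).

\subsection{Proof of Corollary~\ref{cor}}

Write $t=t_n$ and $\nu=\nu(s)$. As just seen, $x_\ell\asymp r_\ell$. By Stirling's formula,
\[
\phi_n^2\asymp\sum_{\ell\ge1}\ell^{-2\nu-1/2}e^{-\psi(\ell)},\qquad\psi(y)=y\log y-y+\frac{t^2\log t}{2s+y}.
\]
The function $\psi$ is convex. We have $\psi(t)=2t\log t-t-2s\log t+o(1)$ and $\psi'(t)=O(\log t/t)$, and $\psi''\asymp\log t/t$ on $[t/2,2t]$. The terms with $\ell\in[t/2,2t]$ thus sum to a quantity of order $t^{-2\nu-1/2}(t/\log t)^{1/2}e^{-\psi(t)}$. Outside this interval, convexity gives $\psi(y)\ge\psi(t)+c|y-t|\log t$, so the other terms are negligible. Hence $\phi_n^2\asymp t^{2s-2\nu}(\log t)^{-1/2}e^tt^{-2t}$. Finally $\log t\sim\frac12\log\log n$, so $t\log t=\sqrt{2s\log n\log t}\sim\sqrt{s\log n\log\log n}$.

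\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{Proof of (i).} For $\lambda>0$ let $m_\lambda(W)=M\exp\{\lambda W(1)-(1+e^{2\gamma})\lambda^2/2\}$. Its kernels are the constants $f_\ell=M\lambda^\ell\exp(-e^{2\gamma}\lambda^2/2)$, so $m_\lambda\in\kA$. Moreover
\[
\|m_\lambda(W)\|_p=M\exp\{(p-1-e^{2\gamma})\lambda^2/2\}.
\]
The $\mathbb L^2$ norm tends to $0$ as $\lambda\to\infty$. So does the total variation distance $\tau_\lambda$ between the laws of the sample under $m_\lambda$ and under $0$. Given the sample, any estimator is at $\mathbb L^p$ distance at least $\|m_\lambda(W)\|_p/2$ from one of these two functions. Hence $\Phi_n(\kA,p)\ge\frac12\|m_\lambda(W)\|_p(1-\tau_\lambda)^{1/p}$. Let $\lambda\to\infty$.

\paragraph{Proof of (ii).} Let $\Lambda_\ell=\sqrt{\ell!}$ if $\ell=2^{2^i}$ for some $i\ge1$, and $\Lambda_\ell=1$ otherwise. Take a large $\ell$ of this special form and put
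\[
j=\sqrt\ell,\qquad k=\ell-j,\qquad N=\lceil e^{\gamma\ell/4}\rceil,\qquad n=\tbinom Nk .
\]
Then $\log n\sim\gamma\ell^2/4$. In $\phi_n^2$, the orders $\ell'\ge\ell$ contribute $O(e^{-2\gamma\ell})$. The special orders below $\ell$ are at most $\sqrt\ell$ and contribute $O(e^{-c\ell^{3/2}})$. The non-special orders contribute $O(e^{-c\ell\sqrt{\log\ell}})$, by the computation in Corollary~\ref{cor}. Thus $\phi_n\le Ce^{-\gamma\ell}$.

Choose a Lipschitz function $\psi$ on $\R$, supported in $[0,1]$, with $\int\psi=0$, $\int\psi^2=1$ and $\sup|\psi|\le e^{\gamma/4}$. For $0\le i<N$ put $\psi_i(y)=\sqrt N\psi(Ny-i)$. The variables $W(1)$ and $\zeta_i=I_1(\psi_i)$ are independent standard Gaussians. Let $h_j$ be the normalized Hermite polynomial of degree $j$. For signs $\omega_S$ indexed by the $k$-subsets $S$ of $\{0,\dots,N-1\}$, set
\[
m_\omega(W)=Me^{-\gamma\ell}\,h_j(W(1))\,n^{-1/2}\sum_S\omega_S\prod_{i\in S}\zeta_i .
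\]
This variable lies in the chaos of order $\ell$ and has norm $Me^{-\gamma\ell}$. Its kernel is
\[
f_\ell=\frac{\ell!\,Me^{-\gamma\ell}}{\sqrt{j!}}\Sym(1^{\otimes j}\otimes g),\qquad g=n^{-1/2}\sum_S\omega_S\Sym\bigotimes_{i\in S}\psi_i .
\]
The $k!\,n$ products that make up $g$ have supports with disjoint interiors, and $n\ge N^k/(4\,k!)$. So $g$ has Lipschitz constant at most $C\sqrt\ell\,Ne^{\gamma\ell/4}/\sqrt{k!}$. That of $f_\ell$ is then at most $C\sqrt{\ell!}\,\{\ell\binom\ell j\}^{1/2}e^{-\gamma\ell/2}\le\sqrt{\ell!}$ for large $\ell$. Hence $m_\omega\in\kA$.

Changing one sign costs a Kullback divergence $2M^2e^{-2\gamma\ell}/\sigma^2$, which tends to $0$. Conditionally on $W(1)=y$, the products $\prod_{i\in S}\zeta_i$ are orthonormal. Apply Bessel's inequality, then the two-point bound to each coefficient (Assouad's argument). For every estimator $\tilde m$, the average over $\omega$ of $\e[(\tilde m-m_\omega)^2(W)\mid W(1)=y]$ is then at least $\frac14M^2e^{-2\gamma\ell}h_j^2(y)$. Jensen's inequality and integration in $y$ give
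\[
\Phi_n(\kA,p)\ge\tfrac12Me^{-\gamma\ell}\|h_j(W(1))\|_p .
\]
Finally, pairing with $e^{\lambda W(1)-\lambda^2/2}$ and using H\"older's inequality gives $\lambda^j/\sqrt{j!}\le\|h_j(W(1))\|_p\,e^{\lambda^2/(2(p-1))}$. With $\lambda^2=(p-1)j$ we get $\|h_j(W(1))\|_p\ge cj^{-1/4}(p-1)^{j/2}\to\infty$.

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{sec:oracleproof}

\paragraph{The constraints hold with high probability.} Let $p_0=1+e^{2\gamma}$ and $q_0=1+\varrho$, so that $1/p_0+1/q_0=1/2$. If $\|u\|\le1$, H\"older's inequality and \eqref{eq:nelson} give
\[
\e\big[(m(W)-a)^2\bar I_\ell(u)^2\big]\le\|m(W)-a\|_{p_0}^2\|\bar I_\ell(u)\|_{q_0}^2\le M^2\varrho^\ell .
\]
Hence $\e X_i(u)^2\le M^2\varrho^\ell+M^2+2\sigma^2\le v_\ell^2$.

Suppose $b\le n/2$. Each block has at least $n/(6b)$ terms. By Chebyshev's inequality, its mean deviates from $\langle\theta_\ell,u\rangle$ by more than $\pen_\ell(J,j)$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-b/8}$. If $b>n/2$, then $\pen_\ell(J,j)\ge M$ and no such deviation occurs. Let $\Omega$ be the event that $\theta_\ell$ satisfies \eqref{eq:slabs} for all $\ell\le L_n$. By \eqref{eq:net} and a union bound,
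\[
\p(\Omega^c)\le C(\log n)^3e^{-\log^2n}.
\]

\paragraph{The error on $\Omega$.} Fix $\ell\le L_n$ and $j$, and put $g=\hat\theta_\ell-\theta_\ell$. We regard the term $\|\cdot\|$ in $\rho_{\ell,j}$ as the choice $J=-\infty$, with zero projection, zero penalty and net $\{0\}$. Let $J$ be the larger of the two indices attaining $\rho_{\ell,j}(\theta_\ell)$ and $\rho_{\ell,j}(\hat\theta_\ell)$. For $w\in\cG_{\ell,j}$, let $u$ be a point of the net within $Q^{-\ell}/2$ of $\Pi_Jw$. Both $\theta_\ell$ and $\hat\theta_\ell$ satisfy \eqref{eq:slabs}, so
\begin{align*}
\langle g,w\rangle&=\langle g-\Pi_Jg,w\rangle+\langle g,u\rangle+\langle g,\Pi_Jw-u\rangle\\
&\le\|g-\Pi_Jg\|+2\pen_\ell(J,j)+\tfrac12Q^{-\ell}\|g\|\\
&\le2\rho_{\ell,j}(\theta_\ell)+2\rho_{\ell,j}(\hat\theta_\ell)+\tfrac12Q^{-\ell}\|g\| .
\end{align*}
Multiply by $Q^j$, maximize over $w$ and $j$, and use $\cO_\ell(\hat\theta_\ell)\le\cO_\ell(\theta_\ell)$. This yields
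\begin{equation}\label{eq:key}
\tn{\hat\theta_\ell-\theta_\ell}\le8\,\cO_\ell(\theta_\ell)\qquad\text{on }\Omega .
\end{equation}

\paragraph{Conclusion.} Condition on the sample. On $\Omega$, Lemma~\ref{lem:moment} and \eqref{eq:key} bound the $\mathbb L^p$ norm of $\sum_{\ell\le L_n}\bar I_\ell(\hat\theta_\ell-\theta_\ell)$ by the first term of the theorem. On $\Omega^c$, \eqref{eq:nelson} bounds it by $2M\{L_n(p-1)^{L_n}\}^{1/2}\le Cn$, and $\p(\Omega^c)^{1/p}\le Cn^{-2}$. The orders $\ell>L_n$ are handled by \eqref{eq:nelson}. For $\hat a$, put $b_0=\lceil p\rceil+1$. A deviation of the median requires a deviation of at least $b_0/2$ block means, so Chebyshev's inequality gives $\p(|\hat a-a|>Cy/\sqrt n)\le2^{b_0}y^{-b_0}$ for $y\ge1$. Since $b_0>p$, we get $\|\hat a-a\|_p\le C/\sqrt n$. This proves the theorem.

For Remark~\ref{rem:general}, note that \eqref{eq:key} also holds with $Q=1$, and that then $\cO_\ell(\theta_\ell)\le Cx_\ell$. It suffices to use \eqref{eq:nelson} in place of Lemma~\ref{lem:moment}.

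\subsection{Proof of Theorem~\ref{thm:finite}}

The class is contained in $\cE(\gamma,M)$. For $\ell>L$ we have $\cO_\ell(\theta_\ell)=0$. For $\ell\le L$ and large $n$, the proof of \eqref{eq:rho} gives $\cO_\ell(\theta_\ell)\le Cr_{n,\ell}$. Apply Theorem~\ref{thm:oracle}, whose second term vanishes once $L_n\ge L$.

\subsection{Proof of Lemma~\ref{lem:poincare}}

\paragraph{First order.} Let $F$ be a $C^1$ map from $\Delta_k$ to a finite-dimensional normed space $X$. Write $x^{i,u}$ for the point $x$ with its $i$th coordinate replaced by $u$. Put
\[
w_i(x)=\int_0^1\|F(x)-F(x^{i,u})\|_X\,\D u,\qquad\Sigma=\sum_iw_i,\qquad\Gamma=\sum_i\|\partial_iF\|_X .
\]
We show that $\|\Sigma\|\le29\|\Gamma\|$. The functions $w_i$ are Lipschitz. The triangle inequality gives, almost everywhere,
\begin{equation}\label{eq:w}
w_i\le E_i\|\partial_iF\|_X,\qquad E_jw_j\le2w_j,\qquad\sum_{i\ne j}|\partial_iw_j|\le\Gamma+E_j\Gamma\quad\text{for each }j.
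\end{equation}
In particular $\sum_i\int w_i^2\le\|\Gamma\|^2$. For nonnegative numbers we have $w_iw_j\le2w_i(w_j-w_i/2)_++2w_j(w_i-w_j/2)_+$. Therefore
\[
\|\Sigma\|^2\le\|\Gamma\|^2+4\sum_i\int w_i\sum_{j\ne i}(w_j-w_i/2)_+ .
\]
Fix $x$ and $i$, and let $\Psi(u)=\sum_{j\ne i}(w_j(x^{i,u})-w_i(x)/2)_+$. Then $\Psi(x_i)\le\min\Psi+\int_0^1|\Psi'|$. By \eqref{eq:w}, $w_i(x)\min\Psi\le E_i(\|\partial_iF\|_X\Sigma)(x)$. The $j$th term contributes to $\Psi'(u)$ only where $w_i(x)\le2w_j(x^{i,u})$. Hence
\[
w_i(x)\Psi(x_i)\le E_i\Big(\|\partial_iF\|_X\Sigma+2\sum_{j\ne i}w_j|\partial_iw_j|\Big)(x).
\]
Integrate and sum over $i$. By \eqref{eq:w} and the self-adjointness of $E_j$, the result is at most
\[
\int\Gamma\Sigma+2\sum_j\int w_j(\Gamma+E_j\Gamma)\le7\int\Gamma\Sigma .
\]
Thus $\|\Sigma\|^2\le\|\Gamma\|^2+28\|\Gamma\|\|\Sigma\|$, which proves the claim.

\paragraph{Iteration.} Regard $\nabla F=(\partial_iF)_i$ and $\mathbf DF=(D_iF)_i$ as maps into $X^k$, normed by the sum of the norms of the coordinates. Since $\|D_iF\|_X\le w_i$, we have $\|\mathbf DF\|_{L^2}\le29\|\nabla F\|_{L^2}$. A derivative $\partial_{j_1}\cdots\partial_{j_t}D_iF$ equals $D_i\partial_{j_1}\cdots\partial_{j_t}F$ if $i\notin\{j_1,\dots,j_t\}$, and equals $\partial_{j_1}\cdots\partial_{j_t}F$ otherwise. Hence
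\[
\|\nabla^t\mathbf DF\|_{L^2}\le\|\mathbf D\nabla^tF\|_{L^2}+t\|\nabla^tF\|_{L^2}\le29\|\nabla^{t+1}F\|_{L^2}+t\|\nabla^tF\|_{L^2}.
\]
By induction, $\|\mathbf D^\mu g\|_{L^2}\le C_\mu\sum_{t\le\mu}\|\nabla^tg\|_{L^2}$. The left side dominates the quantity in the lemma.

A product of $\mu$ distinct $D_i$ annihilates the polynomials of degree less than $\mu$. We may therefore subtract from $g$ its Taylor polynomial of degree $\mu-1$ at $0$. Integrating along segments from $0$, whose coordinates have length at most $1$, we then get for $t\le\mu$
\[
\sup_x\|\nabla^tg(x)\|_{\ell^1}\le\sup_x\|\nabla^\mu g(x)\|_{\ell^1}\le\mu!\sup_x\sum_{|\alpha|=\mu}|\partial^\alpha g(x)| .
\]
The lemma follows.

\subsection{Proof of Lemma~\ref{lem:bias}}

Assume $\Lambda=1$. Let $R_{j,i}$ be the projection onto $V_j^\perp$ acting on the $i$th variable, and let $\cN_j=\sum_iR_{j,i}$. This operator multiplies $e_{k_1}\otimes\dots\otimes e_{k_\ell}$ by $\#\{i:\lambda(k_i)>j\}$, which we also denote by $\cN_j$. Let $\pi_f$ give to each multi-index the mass equal to the squared coefficient of $f$. Then
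\begin{equation}\label{eq:tail}
\|f-\Pi_Jf\|^2=\pi_f\Big(\sum_{j\ge J}\cN_j>\ell\Big).
\end{equation}

\paragraph{The case $s\le1$.} Suppose that $g$ is $K$-Lipschitz. The one-dimensional Poincar\'e inequality on dyadic intervals gives $\int\cN_j\,\D\pi_g\le4^{-j}\sum_i\|\partial_ig\|^2\le4^{-j}K^2$. By \eqref{eq:tail} and Markov's inequality, $\|g-\Pi_Jg\|\le2Kt$ with $t=2^{-J}\ell^{-1/2}$. Take $g(x)=\min_y\{f(y)+t^{s-1}|x-y|\}$. It is $t^{s-1}$-Lipschitz and $0\le f-g\le t^s$. Hence $\|f-\Pi_Jf\|\le3t^s$.

\paragraph{The case $s>1$.} Let $\mu=\lceil s\rceil-1$, fix $j$ and put $h=2^{-j}$. Taylor's formula in one variable gives $\int\cN_j\,\D\pi_f\le\ell h^{2s}$.

Let $\tilde D_i$ be the identity minus the averaging of the $i$th variable over dyadic intervals of length $h$. The projections $\tilde D_i$ and $R_{j,i}$, $i\le\ell$, all commute, and $R_{j,i}\le\tilde D_i$. The function $\chi(t)=t\binom{t-1}\mu^2$ is nondecreasing on the nonnegative integers. Therefore
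\[
\int\chi(\cN_j)\,\D\pi_f\le\Big\langle f,\chi\Big(\sum_i\tilde D_i\Big)f\Big\rangle=\sum_i\Big\|\sum_{|S|=\mu,\ i\notin S}\Big(\prod_{i'\in S}\tilde D_{i'}\Big)\tilde D_if\Big\|^2 .
\]
For fixed $x_i$, the function $\tilde D_if$ of the other variables is an average of differences $f(x)-f(x^{i,u})$ with $|u-x_i|\le h$. It thus satisfies $\sum_{|\alpha|=\mu}|\partial^\alpha\tilde D_if|\le h^{s-\mu}$. Lemma~\ref{lem:poincare}, rescaled to each dyadic cube of side $h$, bounds each of the norms above by $C_\mu h^s$.

Since $t^{2\mu+1}\le C(t+\chi(t))$ on the nonnegative integers, we obtain $\int\cN_j^{2\mu+1}\D\pi_f\le C\ell\,2^{-2js}$. Minkowski's inequality in $L^{2\mu+1}(\pi_f)$ and $2s/(2\mu+1)\ge2/3$ give
\[
\int\Big(\sum_{j\ge J}\cN_j\Big)^{2\mu+1}\D\pi_f\le C\ell\,2^{-2Js}.
\]
By \eqref{eq:tail} and Markov's inequality, $\|f-\Pi_Jf\|^2\le C\ell^{-2\mu}2^{-2Js}$.

\subsection{Proof of Lemma~\ref{lem:packing}}

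We work with symmetric functions on $\R^\ell$ that are $N$-periodic in each variable. In this proof $\|\cdot\|$ is the $L^2$ norm for the uniform probability on $[0,N]^\ell$. The substitution $x=Ny$ returns to $\Delta_\ell$ and multiplies H\"older constants by $N^s$. We take $C_0\ge64$. For the Gaussian concentration and comparison inequalities used below, see \citet{BLM}.

\paragraph{A Gaussian field.} Let $D=(2N+1)^\ell$. With independent standard Gaussians $\xi_k,\xi_k'$, define
\[
G(x)=D^{-1/2}\sum_{k\in\{-N,\dots,N\}^\ell}\Big(\xi_k\cos\frac{2\pi\langle k,x\rangle}N+\xi_k'\sin\frac{2\pi\langle k,x\rangle}N\Big).
\]
Each $G(x)$ is standard Gaussian. Let $G^\circ$ be the symmetric periodic function equal to $G$ on $S=\{0\le x_1\le\dots\le x_\ell<N\}$. Then $\e\|G^\circ\|^2=1$ and
\[
\|G^\circ\|^2\le\ell!\,\|G\|^2\le\frac{\ell!}D\sum_k(\xi_k^2+\xi_k'^2).
\]
So $\|G^\circ\|$ is a $\sqrt{\ell!/D}$-Lipschitz function of the coefficients. Its variance is at most $\ell!/D$, and its mean is therefore at least $3/4$. By Anderson's inequality, a centered Gaussian measure gives a ball its largest mass when the ball is centered at $0$. With Gaussian concentration this gives, for every $g$,
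\begin{equation}\label{eq:smallball}
\p(\|G^\circ-g\|\le1/2)\le\p(\|G^\circ\|\le1/2)\le\exp\{-D/(32\,\ell!)\}.
\end{equation}

Let $Z(x)=|G(x)|+|\nabla G(x)|+\sup_{|y-x|\le1}\|\nabla^2G(y)\|_{\rm op}$. For uniform $k$, the coordinates of $k/N$ are independent, centered and bounded by $1$. Hence all derivatives of $G$ of order at most three in unit directions have variance bounded by an absolute constant. The process $(y,v)\mapsto\partial_v^2G(y)$, indexed by a product of two unit balls, thus has $\mathbb L^2$ increments at most $C(|y-y'|+|v-v'|)$. The Sudakov--Fernique inequality gives $\e Z(x)\le C\sqrt\ell$. By Gaussian concentration, for every large enough absolute constant $K$,
\[
\p(Z(x)>B)\le e^{-cK^2\ell},\qquad\text{where }B=K\sqrt\ell .
\]

\paragraph{Regularization.} Call $x\in S$ \emph{good} if $Z(x)\le B$ and $S$ contains the closed unit ball around $x$. Let $u$ be $G^\circ$ truncated to $[-B,B]$. If $x$ is good, then $u=G$ on that ball, and
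\begin{equation}\label{eq:pinch}
|u(y)-G(x)-\langle\nabla G(x),y-x\rangle|\le2B|y-x|^2\qquad\text{for all }y\in\R^\ell.
\end{equation}
This follows from Taylor's formula when $|y-x|\le1$, and from $|u|\le B$ and $Z(x)\le B$ otherwise.

We use a double envelope in the manner of \citet{LL}; see also \citet{KK}. Let $\bar u$ be the infimum of the functions of the form ``affine $+\,2B|y|^2$'' that lie above $u$. Let $g_0$ be the supremum of the functions of the form ``affine $-\,2B|y|^2$'' that lie below $\bar u$. Both are symmetric, periodic and bounded by $B$ in absolute value. By \eqref{eq:pinch}, $g_0=G$ at good points.

The function $F=\bar u+2B|\cdot|^2$ satisfies $F(y+z)+F(y-z)-2F(y)\le8B|z|^2$. This inequality passes to its convex envelope $g_0+2B|\cdot|^2$, as one sees by translating all the points of a convex combination by $\pm z$. The envelope therefore has a Lipschitz gradient, with Hessian between $0$ and $8B$. So $\nabla g_0$ is $4B$-Lipschitz. Together with $|g_0|\le B$, this gives $|\nabla g_0|\le4B$.

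The proportion of $S$ within distance $1$ of its boundary is at most $C\ell^2/N$. Hence
\[
\e\|g_0-G^\circ\|^2\le CK^2\ell\big(\ell^2/N+e^{-cK^2\ell/2}\big).
\]
Choosing first $K$ and then $C_0$ large makes this as small as we wish, uniformly in $\ell$.

\paragraph{H\"older smoothness.} If $s\le1$, let $g_1$ be $g_0$ truncated to $[-K,K]$. Then $\|g_1-G^\circ\|\le\|g_0-G^\circ\|+\|(|G^\circ|-K)_+\|$, and the last term has small mean square when $K$ is large. Moreover
\[
|g_1(x)-g_1(y)|\le\min(2K,4B|x-y|)\le C\ell^{s/2}|x-y|^s .
\]

If $s>1$, let $\mu=\lceil s\rceil-1$ and $\tau=1/(64B)$. Let $g_1$ be the convolution of $g_0$ with the $N(0,\tau^2I)$ density. Parseval's identity gives $\|g_1-g_0\|\le\tau\|\nabla g_0\|\le1/16$. For a bounded vector field $V$, Gaussian integration by parts and Bessel's inequality for Hermite polynomials bound the Euclidean norm of the $r$th derivative tensor of its convolution by $\sqrt{r!}\,\tau^{-r}\sup|V|$. Apply this with $r=\mu-1$ to $V=\nabla g_0(\cdot+z)-\nabla g_0$, for which $|V|\le8B|z|^{s-\mu}$. The tensor $\nabla^\mu g_1$ has $\ell^\mu$ entries, so the Cauchy--Schwarz inequality yields
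\[
\sum_{|\alpha|=\mu}|\partial^\alpha g_1(x+z)-\partial^\alpha g_1(x)|\le\ell^{\mu/2}\,CB^\mu|z|^{s-\mu}\le C\ell^\mu|z|^{s-\mu}.
\]

\paragraph{Counting.} In both cases we can fix $K$ and $C_0$ so that $\|g_1-G^\circ\|\le1/4$ with probability at least $3/4$. Also $\|G^\circ\|\le2$ with probability at least $3/4$. So, after rescaling, $G^\circ$ lies with probability at least $1/2$ within $1/4$ of the set
\[
\{f\in\cH_\ell(s,C_1\ell^{\nu(s)}N^s):\|f\|\le3\}.
\]
Take a maximal $1/4$-separated subset $\cF$ of this set. By \eqref{eq:smallball}, $|\cF|\ge\frac12\exp\{D/(32\,\ell!)\}$, and we may keep a finite subset with this property. The lemma follows because $D\ge2N^\ell$ and $N^\ell/\ell!\ge N\ge64$.

\subsection{Proof of Lemma~\ref{lem:net}}

For $i\le\ell$, let $\Pi^{(i)}$ be the projection in $i$ variables defined by \eqref{eq:index}, with the same right-hand side $\ell$. The dimension of $\Pi^{(i)}\bH_i$ is the number of multisets $\{k_1,\dots,k_i\}$ satisfying \eqref{eq:index}. Put $y=\ell\,2^{-J-1}\le1/2$. Since $\sum_k4^{-(\lambda(k)-J)_+}=\frac32d_02^J$, this number is at most
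\[
y^{-i}4^\ell\prod_k\big(1-y\,4^{-(\lambda(k)-J)_+}\big)^{-1}\le y^{-i}4^\ell e^{3yd_02^J}\le(8e^{2d_0})^\ell(2^J/\ell)^i .
\]
For $i=j$ and $i=\ell-j$ it is thus at most $D=(8e^{2d_0})^\ell(2^J/\ell)^{\ell-j}$.

We have $\Pi_J\Sym B=\Pi_J\Sym(\Pi^{(j)}\otimes\Pi^{(\ell-j)})B$, and $\Pi_J\Sym$ is a contraction. So it suffices to cover the matrices with at most $D$ rows and columns, rank at most $K=(2Q)^{2\ell}$ and Euclidean norm at most $2^\ell$. Such a matrix is a product $B_1B_2$ with inner dimension $K$, where $\|B_1\|_{\rm op}\le1$ and $|B_2|\le2^\ell$. The volumetric bound for each factor gives an $\eta$-net of $\Pi_J\cG_{\ell,j}$ whose cardinality has logarithm at most $2KD\log(C2^\ell/\eta)$. Take $\eta=Q^{-\ell}/2$.

\subsection{Proof of Lemma~\ref{lem:moment}}

For $p=2$ this is the isometry. Let $p>2$. It suffices to bound the $\mathbb L^q$ norm. Put $\epsilon=2/\sqrt Q=\frac12q^{-q^2/2}$.

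\paragraph{Control of the contractions.} For a nonzero $g\in\bH_\ell$ and $0\le j\le\ell$, let $T_j$ be the operator from $\bH_{\ell-j}$ to $\bH_j$ with kernel $g$. Then $R_j=T_jT_j^*$ has kernel $g\otimes_{\ell-j}g$ and trace $\|g\|^2$. Let $c_j(g)$ be its Hilbert--Schmidt norm, so that $c_j=c_{\ell-j}$ and $c_0=\|g\|^2$. We claim that
\begin{equation}\label{eq:contr}
a_j:=\binom\ell jc_j(g)\le4\,\epsilon^{2\min(j,\ell-j)}\tn g^2 .
\end{equation}
Put $a_*=\max_ja_j\ge\|g\|^2$ and $K=(2Q)^{2\ell}$, and fix $1\le j\le\ell/2$. Let $U$ be the spectral truncation of $R_j$ to its $K$ largest eigenvalues, normalized to have Hilbert--Schmidt norm $1$. The discarded eigenvalues are at most $\|g\|^2/K$ and have sum at most $\|g\|^2$. Hence $\operatorname{tr}(UR_j)\ge c_j-\|g\|^2/\sqrt K$.

For a set $S$ of $j$ variables, let $U_S$ denote $U$ acting on these variables. Put $B=\binom\ell jU_{\{1,\dots,j\}}g$. Then
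\[
\Sym B=\sum_{|S|=j}U_Sg,\qquad\langle g,\Sym B\rangle\ge a_j-Q^{-\ell}\|g\|^2,\qquad\|B\|\le2^\ell\|g\| .
\]
The operator $U_SU_{S'}$ acts on $i=|S\cup S'|$ variables. Its kernel is a contraction of two kernels of norm $1$, so it has norm at most $1$. Hence $\langle g,U_SU_{S'}g\rangle\le c_i$. At most $\binom\ell i3^i$ pairs $(S,S')$ have a union of size $i$. Therefore
\[
\|\Sym B\|^2\le\sum_{i\le2j}3^ia_i\le16^ja_* .
\]
Thus $\Sym B/(4^j\sqrt{a_*})\in\cG_{\ell,j}$, and
\[
a_j\le(4/Q)^j\sqrt{a_*}\,\tn g+Q^{-\ell}\|g\|^2\le2\epsilon^{2j}\sqrt{a_*}\,\tn g .
\]
The last bound also holds for $j=0$. Maximizing over $j$ gives $\sqrt{a_*}\le2\tn g$, and \eqref{eq:contr} follows.

\paragraph{Bound for one diagram.} Put $\alpha_\ell=\tn{g_\ell}$, with $\alpha_\ell=0$ for absent orders. Expand the $q$th moment by \eqref{eq:diagram} and fix one term, with orders $\ell_v$ and edge weights $k_{uv}$. Write $g_v$ for $g_{\ell_v}$. Let $t$ be the maximum over the vertices of the second largest weight at that vertex, counted with multiplicity. Call an edge \emph{heavy} if its weight exceeds $t$. The heavy edges form a matching. We show that the absolute value of the term is at most
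\begin{equation}\label{eq:one}
2^{q-t}\prod_v\alpha_{\ell_v}.
\end{equation}

The multinomial coefficient of an unmatched vertex is at most $q^{qt}$. That of a vertex $v$ with a heavy edge of weight $k$ is at most $\binom{\ell_v}kq^{qt}$. For each heavy edge $uv$, integrate $x_{uv}$ first. This replaces $g_u$ and $g_v$ by the single factor $g_u\otimes_kg_v$, and
\[
\|g_u\otimes_kg_v\|^2=\langle g_u\otimes_{\ell_u-k}g_u,\ g_v\otimes_{\ell_v-k}g_v\rangle\le c_k(g_u)\,c_k(g_v).
\]
Every remaining variable occurs in exactly two distinct factors. By repeated use of the Cauchy--Schwarz inequality, the integral is at most the product of the norms of the factors. By \eqref{eq:contr}, the term is therefore at most
\[
2^qq^{q^2t/2}\prod_v\alpha_{\ell_v}\prod_{v\text{ matched}}\epsilon^{\min(k(v),\,\ell_v-k(v))},
\]
where $k(v)$ is the heavy weight at $v$. This proves \eqref{eq:one} if $t=0$. It also proves it if some matched vertex has an edge of weight exactly $t$, since the exponent of $\epsilon$ at that vertex is then at least $t$.

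In the remaining case, take a vertex $v$ whose second largest weight is $t$, and an edge $uv$ of weight $t$. Both $u$ and $v$ are unmatched, and $\ell_v\ge2t$. Multiply all the factors other than $g_u$ and $g_v$, and integrate out the variables that occur in neither $g_u$ nor $g_v$. This gives a function $H(y,z)$ whose norm is at most the product of the norms of those factors. Here $y$ collects the variables shared with $g_v$, and $z$ those shared with $g_u$. The integral is then
\[
\int g_v(x,y)\,g_u(x,z)\,H(y,z)\,\D x\,\D y\,\D z,\qquad x\in\Delta_t .
\]
Its absolute value is at most $\|T_t\|_{\rm op}\|g_u\|\|H\|$, where $T_t$ is the operator attached to $g_v$. By \eqref{eq:contr}, $\|T_t\|_{\rm op}\le c_t(g_v)^{1/2}\le2\epsilon^t\alpha_{\ell_v}$. We again gain the factor $\epsilon^t$, and \eqref{eq:one} holds.

\paragraph{Summation.} Let $\alpha^2=\sum_\ell\alpha_\ell^2$. For given $t$, there are at most $(t+2)^{q^2}$ ways to choose the matching and the weights of the other edges. These choices fix the order of each unmatched vertex, which contributes at most $\alpha$. For each heavy edge, summing over its weight gives a sum of the form $\sum_k\alpha_{k+j}\alpha_{k+j'}\le\alpha^2$. Hence
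\[
\e\Big(\sum_\ell\bar I_\ell(g_\ell)\Big)^q\le\alpha^q\sum_{t\ge0}2^{q-t}(t+2)^{q^2},
\]
and the series converges. This completes the proof.

\begin{thebibliography}{99}\small

\bibitem[Bertin and Klutchnikoff(2019)]{BK}
K.~Bertin and N.~Klutchnikoff. Adaptive regression with Brownian path covariate. arXiv:1907.11284, 2019.

\bibitem[Bizeul and Klartag(2025)]{BizK}
P.~Bizeul and B.~Klartag. Entropy and learning of Lipschitz functions under log-concave measures. arXiv:2509.10355, 2025.

\bibitem[Boucheron et~al.(2013)]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Cadre et~al.(2017)]{CKM}
B.~Cadre, N.~Klutchnikoff and G.~Massiot. Minimax regression estimation for Poisson coprocess. \emph{ESAIM Probab. Stat.}, 21:138--158, 2017.

\bibitem[Cadre and Truquet(2015)]{CT}
B.~Cadre and L.~Truquet. Nonparametric regression estimation onto a Poisson point process covariate. \emph{ESAIM Probab. Stat.}, 19:251--267, 2015.

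\bibitem[Ferraty and Vieu(2006)]{FV}
F.~Ferraty and P.~Vieu. \emph{Nonparametric Functional Data Analysis}. Springer, 2006.

\bibitem[Goldenshluger and Lepski(2011)]{GL}
A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632, 2011.

\bibitem[Horvath et~al.(2026)]{HSSWZ}
B.~Horvath, W.~Su, W.~Su, B.~Wang and R.~Zhang. How fast do signatures learn? Statistical theory and applications for path regression. arXiv:2607.17865, 2026.

\bibitem[Janson(1997)]{Jan}
S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Kirchheim and Kristensen(2001)]{KK}
B.~Kirchheim and J.~Kristensen. Differentiability of convex envelopes. \emph{C. R. Acad. Sci. Paris S\'er. I}, 333:725--728, 2001.

\bibitem[Lasry and Lions(1986)]{LL}
J.-M.~Lasry and P.-L.~Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.}, 55:257--266, 1986.

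\bibitem[Lata{\l}a(2006)]{Lat}
R.~Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.}, 34:2315--2331, 2006.

\bibitem[Liu(2026)]{Liu}
Y.~Liu. Sharp minimax rates for learning Lipschitz operators under product measures. arXiv:2612.00555, 2026.

\bibitem[Lugosi and Mendelson(2019)]{LM}
G.~Lugosi and S.~Mendelson. Near-optimal mean estimators with respect to general norms. \emph{Probab. Theory Related Fields}, 175:957--973, 2019.

\bibitem[Mas(2012)]{Mas}
A.~Mas. Lower bound in regression for functional data by representation of small ball probabilities. \emph{Electron. J. Stat.}, 6:1745--1778, 2012.

\bibitem[Nualart and Peccati(2005)]{NP}
D.~Nualart and G.~Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.}, 33:177--193, 2005.

\bibitem[Tsybakov(2009)]{Tsy}
A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

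\end{thebibliography}

\end{document}
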